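# Dimers and the anticanonical family of Beauville integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every anticanonical section of the toric surface of a convex lattice polygon $N$ defines a Beauville integrable system. George and Inchiostro identified the system of the torus-invariant section on $\mathbb P^2$ with the cluster integrable system of the hexagonal dimer model. We give a dimer description of the system of every section, for every $N$. The result is an explicit family of compatible Poisson brackets on edge weights, computed from Dirichlet problems in the complements of zig-zag paths. The dimer partition functions satisfy Lenard relations for these brackets. We also prove a converse. For non-hyperelliptic polygons with at least four boundary points, one triangle excepted, the brackets and the wedge products of invariant vector fields span all rational bivectors preserved by the discrete dynamics, over the field of conserved quantities.

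## 1. Introduction

Let $N$ be a convex lattice polygon with $g\ge1$ interior and $n$ boundary lattice points. The dimer model attaches one Poisson structure to $N$, while algebraic geometry attaches a linear family of them. In this paper we find the whole family in the dimer model, and show that it essentially exhausts the invariant Hamiltonian structures of that model.

### 1.1. Cluster integrable systems

Let $\Gamma$ be a minimal bipartite torus graph with Newton polygon $N$, and let $\mathcal X$ be its space of edge weights modulo gauge. Goncharov and Kenyon [GK] equipped $\mathcal X$ with a log-canonical *cluster Poisson structure*. The determinant of the Kasteleyn matrix, normalized at a vertex of $N$, is a Laurent polynomial $P=\sum_{k\in N}H_kz^k$ in $z=(z_1,z_2)$. Its interior coefficients are commuting Hamiltonians and its boundary coefficients are Casimirs.

### 1.2. Beauville integrable systems

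Let $S$ be the minimal resolution of the toric surface of $N$, and put $\theta_0=z_1\partial_{z_1}\wedge z_2\partial_{z_2}$. The Poisson structures on $S$ have the basis $z^m\theta_0$, $m\in\Theta$, where
$$\Theta=\{m\in\mathbb Z^2:\ \det(\epsilon,m)\ge-1\text{ for every primitive counterclockwise side vector }\epsilon\text{ of }N\}.$$
Each Poisson structure $\theta$ on $S$ induces a Poisson structure $\pi_\theta$ on the space $\mathcal M$ of curves with Newton polygon $N$ carrying a line bundle [Bea, Bo1]. The Jacobians are the Liouville tori of an integrable system for every $\theta\neq0$.

Such families are a known source of multi-Hamiltonian structures. They have been written in terms of $r$-matrices and polynomial matrices in [HH, IK]; see also [Hu]. Among cluster integrable systems, the relativistic Toda lattice has long been known to be multi-Hamiltonian [OFZR].

### 1.3. The spectral transform

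The *spectral transform* $\kappa:\mathcal X\dashrightarrow\mathcal M$ of Kenyon and Okounkov [KO] is birational [Fo, GGK]. Goncharov and Kenyon announced that it takes the cluster structure to $\pi_{\theta_0}$ [GK, Theorem 1.4]. George and Inchiostro [GI] proved this for the standard triangle of side $d$, working equivariantly on a cover of $\mathbb P^2$. For $d\ge2$, only the multiples of $\theta_0$ lift regularly to that cover.

The points at infinity of the spectral curve correspond to the zig-zag paths $\alpha$ of $\Gamma$. We call the maps $L\mapsto L(\alpha-\beta)$ of $\mathcal M$ *shifts*. Up to relabeling parallel zig-zag paths, the discrete integrable flows of the dimer model are compositions of shifts [Fo, GI2, GR]. We call a tensor *invariant* if every shift preserves it.

### 1.4. Main theorems and idea of proof

In Section 4.1 we define a bivector $\pi_m$ on $\mathcal X$ for each $m\in\Theta$, using only linear algebra on the weighted graph.

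**Theorem 1.1.** *For every $N$ and every $\theta=\sum_m c_mz^m\theta_0$, the spectral transform takes $\sum_m c_m\pi_m$ to $\pi_\theta$. The $\pi_m$ are pairwise compatible invariant Poisson structures, and $\pi_0$ is the cluster structure. With a suitable normalization of $P$,*
$$\{H_k,\cdot\}_m=\{H_{k-m},\cdot\}_0 .$$

For the standard triangle this extends the theorem of [GI] from the coordinate triangle to all plane cubics. The case $m=0$ for general $N$ comes out of the proof, but our subject is the other lattice points and the following converse.

**Theorem 1.2.** *Suppose that $n\ge4$, that the interior lattice points of $N$ are not collinear, and that $N$ is not lattice equivalent to $\operatorname{conv}\{(0,0),(3,1),(1,3)\}$. Let $\mathbb F$ be the field generated by the Hamiltonians and the zig-zag monodromies. Then the invariant rational vector fields form an $\mathbb F$-vector space $\mathfrak g$ of dimension $g+2$, and the invariant rational bivectors form the space*
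$$\bigoplus_{m\in\Theta}\mathbb F\,\pi_m\ \oplus\ \textstyle\bigwedge^2_{\mathbb F}\mathfrak g .$$

Thus, modulo $\bigwedge^2\mathfrak g$, there are exactly $|\Theta|$ independent invariant Hamiltonian structures. There are ten for the standard triangle with $d\geq4$. There is only one for the square with sides $\pm(1,2)$, $\pm(2,-1)$. We do not determine which combinations with nonconstant coefficients satisfy the Jacobi identity.

Theorem 1.1 comes from the residue theorem for a differential built from the null vectors of the Kasteleyn matrix. This adapts the method of Krichever and Phong [KP], with a correction at the branch points like the one in [BBT, Chapter 5]. The residues on the spectral divisor give $\pi_\theta$, and those at infinity give the Dirichlet problems.

For Theorem 1.2 we show that invariance is an analogue, for relative periods, of the cubic condition of Donagi and Markman [DM]. This is a symmetrizer problem in the sense of [Do]. We solve it with Koszul arguments of the kind introduced by Green [Gr].

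## 2. The cluster integrable system

### 2.1. Zig-zag paths and edge weights

Let $\Gamma=(\mathsf B\sqcup\mathsf W,\mathsf E)$ be a minimal bipartite graph on the torus in the sense of [GK], with two-valent vertices contracted. Each edge $e=bw$ is oriented from black to white. Choose $\mu(e)=(j_e,k_e)\in\mathbb Z^2$ so that a cycle $a$ has homology class $[a]=\sum_ea(e)\mu(e)$ on the torus.

For an edge weight $\operatorname{wt}:\mathsf E\to\mathbb C^\times$, the Kasteleyn matrix is
$$\mathsf K(z)_{w,b}=\sum_{e=bw}\operatorname{wt}(e)z^{\mu(e)}.$$
We absorb the Kasteleyn signs into the weights, which does not change the cluster bracket. We normalize $P=\det\mathsf K$ so that its coefficient at a chosen vertex of $N$ is $1$.

Zig-zag paths turn maximally right at black vertices and maximally left at white ones. We regard a zig-zag path $\alpha$ as a cycle with coefficients $\alpha(e)\in\{0,\pm1\}$, and write $|\alpha|$ for its length. We use the following standard properties of minimal graphs [GK, §§2–3], [Gu], [IU].

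- **(G1)** Zig-zag paths are simple cycles. Each edge lies on two of them, in opposite directions. Their classes are the $n$ primitive segments of the counterclockwise boundary of $N$.
- **(G2)** $\Gamma$ has $2\operatorname{Area}(N)=2g+n-2$ faces.
- **(G3)** The Newton polygon of $\det\mathsf K$ is a translate of $N$, and each of its vertices comes from a single dimer cover.
- **(G4)** For each $\alpha$, some dimer cover contains every second edge of $\alpha$.

By (G2), the torus $\mathcal X=H^1(\Gamma,\mathbb C^\times)$ has dimension $2g+n-1$. Its tangent vectors are classes of cochains $u=\delta\log\operatorname{wt}$, and its covectors are cycles $a\in H_1(\Gamma,\mathbb C)$. Put
$$C_\alpha=\prod_e\operatorname{wt}(e)^{\alpha(e)},\qquad y_\alpha=(-1)^{|\alpha|/2}C_\alpha^{-1},\qquad\langle\alpha,m\rangle=\det([\alpha],m).$$

The curve through the midpoints of the edges of $\alpha$ has the black vertices on its left. Hence $\sum_{e\in\alpha}a(e)=-\langle\alpha,[a]\rangle$ for every cycle $a$. After fixing a white vertex $w_0$, there is therefore a unique integer function $d_\alpha$ on the vertices with
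$$d_\alpha(b)-d_\alpha(w)=\langle\alpha,\mu(e)\rangle+|\alpha(e)|\quad(e=bw),\qquad d_\alpha(w_0)=0.\tag{2.1}$$
These functions are the components of Fock's discrete Abel map.

### 2.2. The cluster Poisson structure

A *potential* for a cycle $a$ is a collection of numbers $s_\alpha(v)$, one for each $\alpha$ and each vertex $v\in\alpha$, such that
$$a(e)=-\sum_\alpha\alpha(e)s_\alpha(v)\quad\text{for each edge $e$ and each endpoint $v$ of $e$.}\tag{2.2}$$
The zig-zag paths through $v$ occupy the corners at $v$, and (2.2) prescribes the differences between adjacent corners. So a potential exists because $a$ is a cycle, and it is unique up to adding a function of $v$. By (2.2), the number
$$u_e=s_\alpha(b)-s_\alpha(w)\qquad(e=bw\in\alpha)\tag{2.3}$$
is the same for both zig-zag paths through $e$.

The class of $u$ is Poincaré dual to $a$ on the conjugate surface, whose faces are the zig-zag paths. The cellular computation of this in [GI, §§5–6] applies to any $\Gamma$. Thus the cluster Poisson structure is
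$$\pi_{\rm cl}(a,a')=\sum_ea(e)u'_e.$$
Throughout, a prime marks a quantity attached to the second argument, and we write $x\wedge y=xy'-x'y$. Anchor maps are defined by $\pi(\xi,\xi')=\xi(\pi^\sharp\xi')$.

### 2.3. Deleting a zig-zag path

Suppose $\langle\alpha,m\rangle=-1$. Then $t=z^{-m}$ and $y=z^{[\alpha]}$ are coordinates on $(\mathbb C^\times)^2$. Let $\zeta$ be the point $t=1$, $y=y_\alpha$. Let $\mathsf K^\alpha$ be the matrix obtained from $\mathsf K(\zeta)$ by deleting the rows and columns of the vertices of $\alpha$.

**Lemma 2.1.** *Up to sign and a Laurent monomial in the weights,*
$$\det\mathsf K^\alpha=\prod_{\beta\ne\alpha,\ [\beta]=[\alpha]}(y_\alpha-y_\beta).$$

*Proof.* By (2.1), after rescaling rows and columns by powers of $t$, the edge $e$ carries the factor $t^{-|\alpha(e)|}$. A dimer cover contains at most $|\alpha|/2$ edges of $\alpha$. Equality holds exactly when it splits into a cover of the cycle $\alpha$ and a cover of the remaining vertices. So the coefficient of $t^{-|\alpha|/2}$ in the determinant is $\pm R_\alpha(y)R^\alpha(y)$, where $R_\alpha$ is the determinant of the cycle and $R^\alpha(y_\alpha)=\det\mathsf K^\alpha$.

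By (G4) this coefficient is nonzero. It is therefore the part of $\det\mathsf K$ supported on the side of $N$ with direction $[\alpha]$. The cycle has two dimer covers, and $R_\alpha$ is a monomial times $y-y_\alpha$. The same holds for every $\beta$ with $[\beta]=[\alpha]$, and the $y_\beta$ are generically distinct. By (G1) and (G3), the side polynomial is a monomial times $\prod_\beta(y-y_\beta)$. Divide by $R_\alpha$. ∎

## 3. The Beauville integrable systems

### 3.1. Spectral data

Let $\mathcal B$ be the space of smooth curves $C=\{P=0\}\subset S$ with Newton polygon $N$ that are transverse to the toric boundary, together with a labeling of the points at infinity by zig-zag paths such that
$$\operatorname{ord}_\alpha z^m=\langle\alpha,m\rangle.$$
The interior coefficients of $P$ and the values $z^{[\alpha]}(\alpha)$, whose product is fixed, are coordinates on $\mathcal B$. So $\mathcal B$ is smooth and irreducible of dimension $g+n-1$. Let $\mathcal M\to\mathcal B$ be the relative Picard variety of degree $g$. At a generic point of $\mathcal M$ the line bundle is $L=\mathcal O_C(Z)$, for a unique nonspecial divisor $Z=p_1+\dots+p_g$ of distinct points of $(\mathbb C^\times)^2$.

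Put $D=\sum_\alpha\alpha$, $\omega=d\log z_1\wedge d\log z_2$, $\rho_i=d\log z_i|_C$, and
$$V=H^0(K_C),\qquad V_D=H^0(K_C(D)),\qquad U=\langle\rho_1,\rho_2\rangle\subset V_D .$$
Since $C$ is smooth and transverse to the boundary, $U$ is a base-point-free pencil of $K_C(D)$. Also $U\cap V=0$.

We identify $T_C\mathcal B$ with $V_D$ by sending a normal field $v$ to its *normal form*
$$\nu=-\iota_v\omega|_C=-\delta P\,\rho_1/P_2,\qquad P_i=z_i\,\partial P/\partial z_i .$$
Then $\operatorname{Res}_\alpha\nu=-\delta\log z^{[\alpha]}(\alpha)$.

### 3.2. The Beauville–Bottacin Poisson structures

The bivector $z^m\theta_0$ vanishes to order $\langle\alpha,m\rangle+1$ along the boundary component containing $\alpha$. The generator of each ray added in the minimal resolution lies in the convex hull of $0$ and two primitive normals of $N$, so these rays impose no further condition. This gives the basis of $H^0(K_S^{-1})$ in Section 1.2.

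Let $\theta=f\theta_0\in H^0(K_S^{-1})$, and view $L$ as a sheaf on $S$. The anchor map of $\pi_\theta$ is multiplication by $\theta$,
$$\operatorname{Ext}^1(L,L\otimes K_S)\to\operatorname{Ext}^1(L,L).$$
This is a regular Poisson structure on $\mathcal M$ [Bo1]; see [Ra] for the Jacobi identity for torsion sheaves. It is linear in $\theta$. Its overall normalization is a convention, which we fix by the next lemma. The lemma is a form of the usual separation of variables (cf. [Hu]).

**Lemma 3.1.** *(a) Functions on $\mathcal B$ commute for $\pi_\theta$.*

*(b) At a generic point of $\mathcal M$, let $\xi=\sum_i\xi_i$ be the pullback of covectors $\xi_i=\iota_{v_i}\omega\in T^*_{p_i}S$. Let $\nu_\xi\in V$ be the form with $\nu_\xi(p_i)=-\xi_i|_C$. Then $\pi_\theta^\sharp\xi$ moves $p_i$ with velocity $f(p_i)v_i$ and has normal form $f\nu_\xi$.*

*Proof.* (a) In the local-to-global sequence for Ext, the covectors from $\mathcal B$ form the subspace $H^1(K_S|_C)$. Multiplication by $\theta$ sends it into the vertical space $H^1(\mathcal O_C)$.

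(b) Let $I=[\mathcal O_S\to L]$, in degrees $0$ and $1$. Its derived dual is $\mathcal I_Z(C)$. The deformations of $L$ with its section form the space $\operatorname{Hom}(I,L)$ [PT, Appendix B], which is $T\mathcal M$ because $Z$ is nonspecial. For a line bundle $E$ on $S$, composition with $L\to I[1]$ on either side gives maps
$$\operatorname{Ext}^1(L,L\otimes E)\leftarrow\operatorname{Hom}(I,L\otimes E)\to\operatorname{Ext}^1(I,I\otimes E).$$
For $E=\mathcal O_S$ they describe the differential of $L\mapsto Z$. For $E=K_S$ the right arrow is an isomorphism, by Serre duality and $R\Gamma(I)=0$.

Lift $(\xi_i)$ through that arrow to $\tilde\xi$. By cyclicity of the trace, the image of $\tilde\xi$ on the left is the pullback $\xi$, up to a universal sign. Hence $\pi_\theta^\sharp\xi$ is represented by $\theta\tilde\xi$. Its image on the right is the value on $(\xi_i)$ of the anchor map of the Hilbert scheme. On distinct points that structure is the product structure [Bo2], which gives the velocities.

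The normal field of $\theta\tilde\xi$ is $\theta$ times the image of $\xi$ in $H^0(\mathcal Ext^1(L,L\otimes K_S))=V$. So the normal form is $f\eta$, with $\eta\in V$ independent of $f$. Take $f=1$. Since $p_i$ stays on the curve, $\eta(p_i)=-\xi_i|_C$. ∎

In particular, for $\theta\ne0$ the image of $\pi_\theta^\sharp$ is the preimage of $fV\subset T\mathcal B$. So $\pi_\theta$ has rank $2g$, and the Jacobians are Lagrangian in its leaves.

## 4. Statement of the main theorem

### 4.1. The brackets $\pi_m$

Fix $m\in\Theta$ and generic weights. We attach a cycle $J_\alpha\in H_1(\Gamma,\mathbb C)$ to each zig-zag path. If $\langle\alpha,m\rangle>0$, put $J_\alpha=0$. If $\langle\alpha,m\rangle=0$, write $m=r[\alpha]$ and put $J_\alpha=y_\alpha^r\,\alpha$.

If $\langle\alpha,m\rangle=-1$, take $\zeta$ as in Section 2.3 and put $\operatorname{wt}_\alpha(e)=\operatorname{wt}(e)\zeta^{\mu(e)}$. Let $\varphi^0:\mathsf B\to\mathbb C$ and $\psi^0:\mathsf W\to\mathbb C$ solve the Dirichlet problem
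$$\begin{aligned}&\operatorname{wt}_\alpha(e)\varphi^0(b)\psi^0(w)=\alpha(e)&&(e=bw\in\alpha),\\&(\mathsf K(\zeta)\varphi^0)(w)=0,\quad(\psi^0\mathsf K(\zeta))(b)=0&&(w,b\notin\alpha).\end{aligned}\tag{4.1}$$
The first line is solvable by the definition of $y_\alpha$, and then the second is solvable by Lemma 2.1. The solution is unique up to $(\varphi^0,\psi^0)\mapsto(c\varphi^0,c^{-1}\psi^0)$. Put
$$J_\alpha(e)=\operatorname{wt}_\alpha(e)\varphi^0(b)\psi^0(w)\qquad(e\notin\alpha).$$
The boundary of this chain is supported on $\alpha$. So it extends over the edges of $\alpha$ to a cycle, uniquely up to a multiple of $\alpha$. We choose the extension with $[J_\alpha]\in\mathbb Cm$.

Now let $a$ be a cycle with potential $s$ and cochain $u$. When $\langle\alpha,m\rangle=-1$, extend $s_\alpha$ to all vertices by
$$s_\alpha(b)=0,\qquad\sum_{e=bw}\operatorname{wt}_\alpha(e)\psi^0(w)\bigl(u_e+s_\alpha(w)\bigr)=0\qquad\text{for each }b\notin\alpha.\tag{4.2}$$
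This is a linear system with matrix $\mathsf K^\alpha$ for the products $\psi^0(w)s_\alpha(w)$, $w\notin\alpha$. Define
$$\pi_m(a,a')=\frac12\sum_\alpha\sum_{e=bw}J_\alpha(e)\,\bigl(u_e+s_\alpha(w)\bigr)\wedge\bigl(s_\alpha(b)+s_\alpha(w)\bigr).\tag{4.3}$$
Terms with $J_\alpha(e)\equiv0$ are omitted. Since $s_\alpha(w)\wedge s_\alpha(w)=0$, the values $s_\alpha(w)$ with $w\notin\alpha$ enter only through the products determined by (4.2). The precise form of Theorem 1.1 is as follows.

**Theorem 4.1.** *Let $m\in\Theta$.*

1. *The expression (4.3) is independent of the potentials, and $\kappa_*\pi_m=\pi_{z^m\theta_0}$. Hence all constant linear combinations of the $\pi_m$ are Poisson. Moreover $\pi_0=\pi_{\rm cl}$.*
2. *$\pi_m$ is regular on $\mathcal X$ outside the hypersurfaces $y_\alpha=y_\beta$ with $\alpha\ne\beta$, $[\alpha]=[\beta]$ and $\langle\alpha,m\rangle=-1$.*
3. *If $m\neq0$, normalize $P$ at a vertex $v$ with $v-m\notin N$, and put $H_k=0$ for $k\notin N$. Then $\{H_k,\cdot\}_m=\{H_{k-m},\cdot\}_0$ for all $k\in\mathbb Z^2$.*
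4. *$\pi_m$ is invariant.*

By part 2, the bracket is given by Laurent polynomials whenever the sides with $\langle\alpha,m\rangle=-1$ have lattice length one. This happens for arbitrarily large polygons, such as $\operatorname{conv}\{(-j^2,j):|j|\le k\}$ with $m=(1,0)$.

**Example 4.2.** Take the square lattice with four vertices. Let $A_\pm$ and $B_\pm$ be the weights of the edges $b_1w_1$ and $b_2w_2$ pointing east and west. Let $E_\pm$ and $F_\pm$ be those of the edges $b_2w_1$ and $b_1w_2$ pointing north and south. Here $\Theta=\{0,(\pm1,0),(0,\pm1)\}$. Put
$$p=\frac{A_-}{A_+},\quad q=\frac{B_-}{B_+},\quad r=\frac{E_+F_-}{A_+B_+},\quad s=\frac{E_-F_+}{A_+B_+},\quad h=p+q-r-s.$$
For $m=(1,0)$, the zig-zag paths of classes $(1,1)$ and $(-1,1)$ have $J_\alpha=dh$ and $J_\alpha=-dh$ respectively. Formula (4.3) gives
$$\begin{aligned}\{p,q\}_m&=pq(s-r),&\{p,r\}_m&=pr(s-r+p),&\{q,r\}_m&=qr(r-s-q),\\ \{r,s\}_m&=2rs(q-p),&\{p,s\}_m&=ps(s-r-p),&\{q,s\}_m&=qs(r-s+q).\end{aligned}$$
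The cluster Hamiltonian $h/(pq)$ is a Casimir of $\pi_m$. Its cluster flow is the $\pi_m$-flow of the cluster Casimir $1/(pq)$.

### 4.2. The spectral transform

The map $\kappa$ records the curve $\det\mathsf K=0$, the labeling given by $z^{[\alpha]}(\alpha)=y_\alpha$, and the divisor $Z$ in the torus on which the $w_0$-column of $\operatorname{adj}\mathsf K$ vanishes. We need the following description of the null vectors of $\mathsf K$. It is essentially Fock's construction of the inverse map [Fo], written without theta functions.

**Proposition 4.3.** *The map $\kappa$ is birational. For generic weights there are meromorphic functions $\psi_w$ and meromorphic forms $\varphi_b$ on $C$, with $\psi_{w_0}=1$, having the following properties. Write $\Omega_e=\operatorname{wt}(e)z^{\mu(e)}\varphi_b\psi_w$.*

1. *$\operatorname{ord}_\alpha\psi_w=d_\alpha(w)$ and $\operatorname{ord}_\alpha\varphi_b=-d_\alpha(b)$. On $C\setminus D$ we have $\operatorname{div}\psi_w\ge-Z$ and $\operatorname{div}\varphi_b\ge Z$.*
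2. *$\Omega_e\in V_D$ and $\operatorname{Res}_\alpha\Omega_e=\alpha(e)$.*
3. *$\sum_{e\ni v}\Omega_e=0$ for every vertex $v$. Equivalently, $\psi\mathsf K=0$ and $\mathsf K\varphi=0$.*
4. *$\sum_ej_e\Omega_e=\rho_2$ and $\sum_ek_e\Omega_e=-\rho_1$.*

*Proof.* Start from a generic point of $\mathcal M$, and put $d(v)=\sum_\alpha d_\alpha(v)\alpha$. By (2.1), $\deg d(w)=0$ and $\deg d(b)=2$. So $\mathcal O_C(Z-d(w))$ and $K_C(d(b)-Z)$ are generic line bundles of degree $g$. Each has one section up to scale, with zero divisor nonspecial and disjoint from $D$. Call these sections $\psi_w$ and $\varphi_b$. They satisfy 1.

By (2.1), the form $z^{\mu(e)}\varphi_b\psi_w$ has exactly two poles. They are simple and lie at the zig-zag paths through $e$. Its residues are opposite, so 2 holds for a unique $\operatorname{wt}(e)\in\mathbb C^\times$. The form $\sum_{e\ni v}\Omega_e$ is holomorphic because each $\alpha$ is a cycle. It vanishes on the nonspecial divisor attached to $v$, so it is zero. This proves 3.

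Differentiate $\mathsf K\varphi=0$ along $C$ and multiply by $\psi$. This gives $(\sum j_e\Omega_e)\rho_1+(\sum k_e\Omega_e)\rho_2=0$. Since $U$ has no base points, 4 holds up to a common constant factor. Comparing residues shows that the factor is $1$.

These weights determine the point of $\mathcal M$, as follows. By 3 and (G3), $\det\mathsf K$ is an equation of $C$. Evaluating $\prod_e\Omega_e^{\alpha(e)}=C_\alpha z^{[\alpha]}$ at $\alpha$ gives $z^{[\alpha]}(\alpha)=y_\alpha$. As $C$ is smooth, $\operatorname{adj}\mathsf K$ has rank one on $C\setminus D$, and it is proportional to $\varphi\otimes\psi$. By 4 and Jacobi's formula for $P_2$, the factor is $-P_2/\rho_1$ up to a unit, and this has no zeros or poles on $C\setminus D$. Hence the $w_0$-column vanishes exactly on $Z$.

We have constructed a generically injective rational map $\mathcal M\dashrightarrow\mathcal X$ between irreducible varieties of equal dimension. It is birational, with inverse $\kappa$. ∎

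### 4.3. Plan of proof

Section 5 establishes a residue identity on the spectral curve. Section 6 evaluates the residues at infinity and proves parts 1–3 of Theorem 4.1. Section 7 gives a criterion for invariance and proves part 4. Section 8 proves Theorem 1.2, using a lemma on curves from Appendix A.

## 5. A residue identity on the spectral curve

Our statements do not depend on the choice of an oriented basis of $\mathbb Z^2$. Choose one such that $z_1$ has a zero or a pole at every $\alpha$.

Let $\delta,\delta'$ be tangent vectors to $(\mathbb C^\times)^{\mathsf E}$ at a generic point. They act on functions on the spectral curve with $z_1$ held fixed. Put
$$u_e=\delta\log\operatorname{wt}(e),\qquad\sigma_w=\delta\log\psi_w,\qquad\ell=\delta\log z_2 .$$
The normal form of $\delta$ is $\nu=\ell\rho_1$, and $\operatorname{Res}_\alpha\nu=\delta\log C_\alpha$. A root of $z_1^{\pm1}$ is a local coordinate at $\alpha$, so $\sigma_w$ and $\ell$ are regular there. If $\delta$ preserves the $C_\alpha$, then $\nu\in V$ and $\ell(\alpha)=0$.

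Varying $\psi\mathsf K=0$ gives, for each black vertex $b$,
$$\sum_{e=bw}\Omega_e\,(u_e+\sigma_w+k_e\ell)=0.\tag{5.1}$$
Summing over $b$ gives $\nu=\sum_eu_e\Omega_e$. Define
$$\mathcal K=\sum_{e=bw}\Omega_e\,(u_e+\sigma_w)\wedge(\sigma_w+k_e\ell).$$
If we add a function $x$ to all the $\sigma_w$ and a function $x'$ to all the $\sigma'_w$, then
$$\mathcal K\mapsto\mathcal K+\sum_e\Omega_e(u_e-k_e\ell)\wedge x=\mathcal K+2\,\nu\wedge x.\tag{5.2}$$

**Proposition 5.1.** *Let $f\in H^0(\mathcal O_C(D))$. Suppose that $\delta$ preserves the $C_\alpha$, and that either $\delta'$ does too or $f=1$. Then*
$$\sum_{i=1}^gf(p_i)\,\omega(\delta p_i,\delta'p_i)=\frac12\sum_\alpha\operatorname{Res}_\alpha f\mathcal K .$$

*Proof.* We apply the residue theorem to $f(\mathcal K+\delta\log P_2\wedge\nu)$. When $\mathcal K$ is expanded, $\sigma_w$ occurs only in products $\Omega_e\sigma_w$, so the zeros of $\psi_w$ cause no poles. The possible poles are the zeros of $\rho_1$, the points of $Z$, and the points of $D$. These sets are generically disjoint.

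*Zeros of $\rho_1$.* Here $x=\log z_2$ is a local coordinate. Put $F=\partial_x\log z_1$ and $\gamma_w=\partial_x\log\psi_w$. Let $\hat\delta=\delta-\ell\partial_x$ be the variation at fixed $z_2$, which preserves regularity near the point. Write
$$\hat\sigma_w=\hat\delta\log\psi_w=\sigma_w-\ell\gamma_w,\qquad\hat\ell=\hat\delta\log z_1=-F\ell .$$
Note that $\hat\ell\wedge\ell=0$. Any sum $\sum_e\Omega_ec_w$ with $c_w$ depending only on $w$ vanishes, by Proposition 4.3(3). Therefore
$$\mathcal K=\sum_e\Omega_e\,u_e\wedge\hat\sigma_w+\Bigl[\sum_e\Omega_e(u_e+\hat\sigma_w)(\gamma_w+k_e)\Bigr]\wedge\ell .$$
Apply $\partial_x\hat\delta$ to $\psi\mathsf K=0$ and multiply by $\varphi$. Since $\sum j_e\Omega_e=dx$, we get
$$\sum_e\Omega_e(u_e+\hat\sigma_w+j_e\hat\ell)(\gamma_w+k_e+j_eF)+\partial_x\hat\ell\,dx=0 .$$
Wedge this with $\ell$ and substitute:
$$\mathcal K=\sum_e\Omega_e\bigl[u_e\wedge\hat\sigma_w+j_e(u_e+\hat\sigma_w)\wedge\hat\ell\,\bigr]+\frac{\partial_x\hat\ell\wedge\hat\ell}{F}\,dx .$$
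The sum is regular. On the other hand, $P_2=-FP_1$ with $P_1$ a unit, $\hat\delta F=\partial_x\hat\ell$, and $\nu=-\hat\ell\,dx$. Hence
$$\delta\log P_2\wedge\nu=\hat\delta\log P_2\wedge\nu=\hat\delta\log P_1\wedge\nu-\frac{\partial_x\hat\ell\wedge\hat\ell}{F}\,dx .$$
The singular terms cancel.

*The points $p_i$.* Put $t=z_1-z_1(p_i)$. Both $t\psi_w$ and $\varphi_b/t$ are regular, and $\sigma_w=\delta\log(t\psi_w)+\delta z_1(p_i)/t$. By (5.2), the residue is
$$2f(p_i)\,\ell(p_i)\wedge\delta\log z_1(p_i)=-2f(p_i)\,\omega(\delta p_i,\delta'p_i).$$
Here we used that $\delta\log z_2(p_i)-\ell(p_i)=(\rho_2/\rho_1)(p_i)\,\delta\log z_1(p_i)$.

*The points $\alpha$.* It remains to see that $f\,\delta\log P_2\wedge\nu$ is regular at $\alpha$. Take monomial coordinates $y=z^{[\alpha]}$ and $t$, with $\operatorname{ord}_\alpha t=1$, and write $P=t^k(R(y)+O(t))$. On $C$ we have
$$P_2=c\,t^k\bigl(y\,\partial_yR+O(t)\bigr),$$
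where $c\neq0$ is the second coordinate of $[\alpha]$. Thus $\delta\log P_2$ and $\delta'\log P_2$ are regular at $\alpha$.

A variation preserving the $C_\beta$ fixes $R$ and $y_\alpha$. It also fixes $z_1$, so its value on $\log t$ vanishes at $\alpha$. Its value on $\log P_2$ therefore vanishes at $\alpha$, and its normal form is holomorphic. In both cases of the proposition, $f(\nu'\,\delta\log P_2-\nu\,\delta'\log P_2)$ is regular. ∎

## 6. The brackets on the graph side

Identify $\mathcal X$ and $\mathcal M$ near a generic point by $\kappa$. Let $a$ be a cycle with potential $s$ and cochain $u$, and let $\delta$ be the variation with $\delta\log\operatorname{wt}=u$. By (2.3), $\delta$ preserves the $C_\alpha$.

For $b\in\alpha$, the residue of (5.1) at $\alpha$ says that $u_e+\sigma_w(\alpha)$ is the same for the two edges of $\alpha$ at $b$. By (2.3), the number
$$c_\alpha=\sigma_w(\alpha)-s_\alpha(w)$$
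is therefore independent of $w\in\alpha$.

**Lemma 6.1.** *As covectors, $a=\xi+\sum_\alpha c_\alpha\,d\log C_\alpha$, where $\xi=\sum_i\iota_{\delta p_i}\omega$.*

*Proof.* Use Proposition 5.1 with $f=1$ and $\delta'$ arbitrary. By (5.2), with $x=c_\alpha$ and $x'=0$,
$$\operatorname{Res}_\alpha\mathcal K=\sum_e\alpha(e)\Bigl[s_\alpha(b)(\sigma'_w+k_e\ell')-(u'_e+\sigma'_w)s_\alpha(w)\Bigr](\alpha)-2c_\alpha\,\delta'\log C_\alpha .$$
The residue of (5.1) for $\delta'$ lets us replace $\sigma'_w+k_e\ell'$ by $-u'_e$. The terms $\sigma'_ws_\alpha(w)$ cancel in pairs. So the sum over $e$ equals $-\sum_e\alpha(e)u'_e(s_\alpha(b)+s_\alpha(w))$. Summing over $\alpha$ and using (2.2),
$$\sum_i\omega(\delta p_i,\delta'p_i)=\sum_ea(e)u'_e-\sum_\alpha c_\alpha\,\delta'\log C_\alpha .\tag{6.1}$$
This is the assertion. ∎

From now on $\delta'$ is attached in the same way to a second cycle $a'$. Let $\mathcal K_\alpha$ be obtained from $\mathcal K$ by replacing $\sigma_w,\sigma'_w$ with $\sigma_w-c_\alpha,\ \sigma'_w-c'_\alpha$.

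**Lemma 6.2.** *For $\theta=f\theta_0$ we have $\pi_\theta(a,a')=\frac12\sum_\alpha\operatorname{Res}_\alpha f\mathcal K_\alpha$.*

*Proof.* The normal form $\nu$ is holomorphic and equals $-\iota_{\delta p_i}\omega|_C$ at $p_i$. So $\nu_\xi=\nu$. Lemmas 3.1 and 6.1 give
$$\pi_\theta(a,a')=\sum_if(p_i)\,\omega(\delta p_i,\delta'p_i)+\sum_\alpha\operatorname{Res}_\alpha f\,(c_\alpha\nu'-c'_\alpha\nu).\tag{6.2}$$
Now apply Proposition 5.1, noting that $\mathcal K=\mathcal K_\alpha-2(c_\alpha\nu'-c'_\alpha\nu)$ by (5.2). ∎

**Lemma 6.3.** *Let $m\in\Theta$. Then $\operatorname{Res}_\alpha z^m\Omega_e=J_\alpha(e)$. If $\langle\alpha,m\rangle=-1$, then also $\sigma_w(\alpha)-c_\alpha=s_\alpha(w)$ for all $w\in\mathsf W$.*

*Proof.* If $\langle\alpha,m\rangle\ge0$, this follows from Proposition 4.3(2). Otherwise $t=z^{-m}$ is a local coordinate at $\alpha$. Let $\psi^0(w)$ and $\varphi^0(b)$ be the leading coefficients of $\psi_w$ and $\varphi_b/dt$. They are nonzero, and by (2.1),
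$$\Omega_e=t^{-|\alpha(e)|}\bigl(\operatorname{wt}_\alpha(e)\varphi^0(b)\psi^0(w)+O(t)\bigr)dt .$$
Parts 2 and 3 of Proposition 4.3 show that $\varphi^0,\psi^0$ solve (4.1).

So the chain $e\mapsto\operatorname{Res}_\alpha z^m\Omega_e$ agrees with $J_\alpha$ off $\alpha$. It is a cycle by Proposition 4.3(3). By Proposition 4.3(4), its class $k$ satisfies $\det(m,k)=-\operatorname{Res}_\alpha d(z^m)=0$. Hence it equals $J_\alpha$.

Finally, for $b\notin\alpha$ the leading term of (5.1) says that the numbers $\sigma_w(\alpha)$ satisfy the linear equation in (4.2). By (4.1), so do the numbers $\sigma_w(\alpha)-c_\alpha$. These agree with $s_\alpha$ on $\alpha$, and hence everywhere by Lemma 2.1. ∎

*Proof of Theorem 4.1, parts 1–3.* Let $f=z^m$. If $\langle\alpha,m\rangle\ge0$, only the edges of $\alpha$ contribute to $\operatorname{Res}_\alpha f\mathcal K_\alpha$. On these edges $u_e+s_\alpha(w)=s_\alpha(b)$, so the residue is the inner sum in (4.3).

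Suppose $\langle\alpha,m\rangle=-1$. Write $\sigma_w-c_\alpha=s_\alpha(w)+r_w$ and $x_e=u_e+s_\alpha(w)$. Both $r_w$ and $\ell$ vanish at $\alpha$. By (5.1) and Proposition 4.3(3),
$$\sum_e\Omega_e(x_e+r_w+k_e\ell)\wedge s_\alpha(b)=0 .$$
Adding this to $\mathcal K_\alpha$ and expanding gives
$$\mathcal K_\alpha=\sum_e\Omega_e\Bigl[x_e\wedge\bigl(s_\alpha(b)+s_\alpha(w)\bigr)+\bigl(x_e-s_\alpha(b)\bigr)\wedge(r_w+k_e\ell)+r_w\wedge s_\alpha(w)+k_e\,r_w\wedge\ell\Bigr].$$
The third terms sum to zero by Proposition 4.3(3). The second terms contribute a form vanishing at $\alpha$, because $x_e=s_\alpha(b)$ whenever $\Omega_e$ has a pole there. So do the fourth terms, because $r_w\wedge\ell$ has a double zero. Since $f$ has only a simple pole, just the first terms contribute to $\operatorname{Res}_\alpha f\mathcal K_\alpha$.

By Lemmas 6.2 and 6.3, the expression (4.3) equals $\pi_{z^m\theta_0}(a,a')$ for any choice of potentials. For $m=0$, equations (6.1) and (6.2) give $\pi_0=\pi_{\rm cl}$. This proves part 1.

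The values of $\varphi^0$ and $\psi^0$ on $\alpha$ can be taken to be signed Laurent monomials in the weights. All the other quantities in (4.3) are then obtained by inverting $\mathsf K^\alpha$. So part 2 follows from Lemma 2.1.

For part 3, let $F$ be a local function on $\mathcal X$. By Lemma 3.1, the normal form of $\pi_m^\sharp dF$ is $z^m$ times that of $\pi_0^\sharp dF$. So the Laurent polynomial $\{P,F\}_m-z^m\{P,F\}_0$ vanishes on $C$. It is supported in $N$, because $\{P,F\}_0$ is supported in the interior of $N$ and $m\in\Theta$. It is therefore a constant multiple of $P$. Its coefficient at $v$ is zero, so it vanishes. ∎

## 7. Tensors invariant under the shifts

Integration embeds $V$ in $H^1(C,D;\mathbb C)$, with quotient $H^1(\mathcal O_C(-D))$. Let $\nabla$ be the Gauss–Manin connection on $H^1(C,D;\mathbb C)$. The pencil $U$ gives an exact sequence
$$0\to\mathcal O_C(-D)\to U\otimes K_C\to K_C^2(D)\to0 .\tag{7.1}$$
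Its connecting map $\partial:H^0(K_C^2(D))\to H^1(\mathcal O_C(-D))$ has kernel $UV\cong U\otimes V$.

**Lemma 7.1.** *Let $\nu\in T_C\mathcal B=V_D$, and let $\eta$ be a local section of $V$. Up to a universal sign, $\nabla_\nu\eta\equiv\partial(\nu\eta)$ modulo $V$.*

*Proof.* By Griffiths' formula in its logarithmic form [Ka, §1.4], $\nabla_\nu\eta$ modulo $V$ is the cup product of $\eta$ with the Kodaira–Spencer class of $(C,D)$ in $H^1(T_C(-D))$. That class is the image of $\nu$ under the connecting map of the logarithmic normal sequence
$$0\to T_C(-D)\to\mathcal O_C^{\oplus2}\to K_C(D)\to0 .$$
Here the middle term is trivialized by the fields $z_i\partial_{z_i}$, whose normal forms are $-\rho_2$ and $\rho_1$. Multiplication by $\eta$ maps this sequence to (7.1). ∎

The cotangent space of a fiber of $\mathcal M\to\mathcal B$ is $V$. A bivector $\pi$ on $\mathcal M$ has a projection $A\in\bigwedge^2V_D$ to the base. When $A=0$, the projection of $\pi^\sharp\xi$ depends only on the restriction of $\xi$ to the fiber. This defines a linear map $\phi:V\to V_D$.

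**Proposition 7.2.** *Consider tensors on $\mathcal M$ that are regular over an open subset of $\mathcal B$. The projection of a vector field, the projection $A$ of a bivector, and the map $\phi$ are constant along the fibers. Moreover:*

1. *If $\nu$ is the projection of an invariant vector field, or a contraction of the projection $A$ of an invariant bivector, then $\nu V\subset UV$.*
2. *A bivector with $A=0$ is invariant if and only if*
$$\eta_0\,\phi(\eta_1)-\eta_1\,\phi(\eta_0)\in UV\qquad\text{for all }\eta_0,\eta_1\in V.\tag{7.2}$$

*Proof.* Identify $\mathcal M$ with the relative Jacobian using one point at infinity. Choose local coordinates $h_k$ on $\mathcal B$ and a local frame $\eta_j$ of $V$. The frame gives linear coordinates $x_j$ on the universal covers of the fibers. For $\gamma\in H_1(C,D;\mathbb Z)$, let $\tau_\gamma$ be the translation $x_j\mapsto x_j+\int_\gamma\eta_j$. A tensor on $\mathcal M$ lifts to a tensor preserved by $\tau_\gamma$ for closed $\gamma$. It is invariant exactly when its lift is preserved by all $\tau_\gamma$.

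Put $A^{kl}=\pi(dh_k,dh_l)$, $B^{kj}=\pi(dh_k,dx_j)$ and $G^{ij}=\pi(dx_i,dx_j)$. Preservation by $\tau_\gamma$ gives $A^{kl}\circ\tau_\gamma=A^{kl}$, so $A$ is constant on the compact fibers. With $\nu^k=\sum_lA^{kl}\partial_{h_l}$, it also gives
$$B^{kj}\circ\tau_\gamma-B^{kj}=\int_\gamma\nabla_{\nu^k}\eta_j .$$
An entire function with constant increments under a full lattice is affine. So $B^{kj}$ is affine on each fiber, with linear part some $\eta\in V$. If $\pi$ is invariant, then $\nabla_{\nu^k}\eta_j$ and $\eta$ have the same integral over every relative cycle. Thus $\nabla_{\nu^k}\eta_j\in V$, and $\nu^k\eta_j\in UV$ by Lemma 7.1. The same argument applies to the components of a vector field.

If $A=0$, then $B^{kj}$ is constant on the fibers and $\phi(\eta_j)=\sum_kB^{kj}\partial_{h_k}$. The only remaining condition is
$$G^{ij}\circ\tau_\gamma-G^{ij}=\int_\gamma\chi_{ij},\qquad\chi_{ij}=\nabla_{\phi(\eta_j)}\eta_i-\nabla_{\phi(\eta_i)}\eta_j .$$
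It holds for closed $\gamma$. So $G^{ij}$ is affine, and its linear part $\eta^{ij}\in V$ has the same absolute periods as $\chi_{ij}$. It holds for all $\gamma$ exactly when $\chi_{ij}=\eta^{ij}$. A holomorphic form is determined by its absolute periods, so this is equivalent to $\chi_{ij}\in V$. By Lemma 7.1, that is (7.2). ∎

*Proof of Theorem 4.1, part 4.* By Lemma 3.1, the bivector $\pi_{f\theta_0}$ has $A=0$. The covector $\xi$ in that lemma restricts to $-\nu_\xi$ on the fiber, so $\phi(\eta)=-f\eta$. The left side of (7.2) is then zero. ∎

## 8. Proof of Theorem 1.2

Assume that $N$ satisfies the hypotheses of Theorem 1.2. Note that $\mathbb F=\mathbb C(\mathcal B)$.

### 8.1. The spectral curves

**Lemma 8.1.** *Every $C\in\mathcal B$ is non-hyperelliptic. The functions $z^m$, $m\in\Theta$, form a basis of $H^0(\mathcal O_C(D))$, and $h^0(K_C(-D))\le g-3$.*

*Proof.* The canonical map of $C$ is given by the interior lattice points of $N$. These include the vertices of a unimodular triangle, so the map is birational onto its image.

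We claim that the effective divisor $K_S+C$ is nef. For a toric curve $E$ we have $(K_S+C)\cdot E=C\cdot E-2-E^2$. If $E^2\ge0$, then $E$ is nef and this number is nonnegative. If $E^2=-1$, then $C\cdot E\geq1$ by minimality of the resolution. The case $E^2\le-2$ is clear.

The divisor $K_S+C$ is also big, as its polygon is two-dimensional. Kawamata–Viehweg vanishing and Serre duality give $H^i(\mathcal O_S(-K_S-C))=0$ for $i=0,1$. Hence the restriction $H^0(K_S^{-1})\to H^0(\mathcal O_C(D))$ is an isomorphism.

Suppose that $h^0(K_C(-D))\ge g-2$. Then $D$ is special and $|\Theta|=h^0(\mathcal O_C(D))\ge n-1$. Clifford's theorem and $n\ge4$ force $n=4$, $|\Theta|=3$, $D\sim K_C$ and $g=3$. Let $m,m'$ be the nonzero points of $\Theta$. The functions $z^m,z^{m'}$ have simple poles, degree at least $3$, and divisors supported on $D$. After renumbering, their orders at the four points are $(3,-1,-1,-1)$ and $(-1,3,-1,-1)$.

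So $N$ is a triangle with sides of lattice lengths $1,1,2$, and $2\operatorname{Area}(N)=8/|\det(m,m')|$. Pick's formula gives $2\operatorname{Area}(N)=8$, so $m,m'$ is a lattice basis. In this basis the inner normals of $N$ are $(3,-1)$, $(-1,3)$ and $(-1,-1)$. This is the excluded triangle. ∎

Lemma A.1 therefore applies to $(C,D,U)$.

### 8.2. Poles of invariant tensors

**Lemma 8.2.** *An invariant rational tensor on $\mathcal M$ is regular over a dense open subset of $\mathcal B$.*

*Proof.* Suppose not. Then its polar divisor meets the generic fiber $\operatorname{Jac}(C_{\mathbb F})$. The stabilizer of this divisor is a proper closed subgroup containing all the classes $\alpha-\beta$. By Poincaré reducibility there is a nonzero idempotent $\varepsilon\in\operatorname{End}(\operatorname{Jac}(C_{\mathbb F}))\otimes\mathbb Q$, a nonzero integer multiple of which kills all $\alpha-\beta$. Shrink $\mathcal B$ so that $\varepsilon$ is defined over it.

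For a relative cycle $\gamma$, the map $\varepsilon$ takes the period vector of $\gamma$ to that of a unique class in $H_1(C,\mathbb Q)$. This class is locally constant on $\mathcal B$. By transposition we obtain a flat endomorphism $\varepsilon^*$ of $H^1(C,D;\mathbb C)$. It has rank at most $2g$ and restricts to a nonzero idempotent of $V$. By Lemma 7.1,
$$\partial(\nu\cdot\varepsilon^*\eta)=\varepsilon^*\partial(\nu\eta)\qquad(\nu\in V_D,\ \eta\in V).\tag{8.1}$$

Taking $\nu\in V$ shows that $\phi=\varepsilon^*|_V$ satisfies (7.2). By Lemma A.1, there is $f\in H^0(\mathcal O_C(D))$ with $\varepsilon^*\eta-f\eta\in U$ for all $\eta$. If $V'$ and $V''$ are the image and kernel of $\varepsilon^*|_V$, then
$$(1-f)V'\subset U,\qquad fV''\subset U .$$
Since $V'\neq0$ and $U\cap V=0$, we have $f\ne0$. Suppose $f\neq1$. Then $f$ and $1-f$ are nonzero sections of $\mathcal O_C(D)$, and each has a zero. As $U$ is base-point-free, this gives $\dim V',\dim V''\le1$, contrary to $g\ge3$. So $f=1$ and $V''=0$.

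Thus $\varepsilon^*$ is the identity on $V$, and it has rank at most $g$ on the quotient $H^1(\mathcal O_C(-D))$. By (8.1), it fixes $\partial(V\cdot V_D)$.

We have $V\cdot V_D=H^0(K_C^2(D))$. Indeed, $V\cdot V=H^0(K_C^2)$ by Noether's theorem. A section with a pole at $\alpha$ alone is the product of a form with poles at $\alpha,\beta$ and a holomorphic form vanishing at $\beta$ but not at $\alpha$. Hence
$$\dim\partial(V\cdot V_D)=(3g-3+n)-2g=g+n-3>g,$$
a contradiction. ∎

### 8.3. Conclusion of the proof

By Lemma 8.2, Proposition 7.2 applies to all invariant rational vector fields and bivectors.

The $g$ cluster Hamiltonian fields span the translation-invariant vertical fields over $\mathbb F$, by Section 3.2. The action of $(\mathbb C^\times)^2$ on $\mathcal M$ commutes with the shifts. Its generators $X_1,X_2$ project to a basis of $U$. By Proposition 7.2(1) and Lemma A.1(1), every invariant vector field projects into $U$. After subtracting an $\mathbb F$-combination of $X_1$ and $X_2$, it is vertical and regular on the generic fiber, hence translation-invariant. So these $g+2$ pointwise independent fields form a basis of $\mathfrak g$.

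Let $\pi$ be an invariant bivector. The same two results show that every contraction of $A$ lies in $U$, so $A\in\bigwedge^2U$. After subtracting a multiple of $X_1\wedge X_2$, we may assume $A=0$. By Proposition 7.2(2) and Lemmas A.1(2) and 8.1,
$$\phi(\eta)=-\sum_{m\in\Theta}c_mz^m\eta+\lambda_1(\eta)\rho_1+\lambda_2(\eta)\rho_2,\qquad\lambda_i\in V^*.$$
This decomposition is unique, because $fV\subset U$ implies $f=0$ when $g\ge3$. So $c_m$ and $\lambda_i$ depend rationally on the point of $\mathcal B$.

The first term is the map $\phi$ of $\sum c_m\pi_m$. The other two come from wedge products of $X_1,X_2$ with vertical fields in $\mathfrak g$. Subtracting these bivectors leaves a vertical bivector that is regular on the generic fiber. It is translation-invariant, so it lies in $\bigwedge^2\mathfrak g$.

Conversely, the $\pi_m$ are invariant by Theorem 4.1(4). The uniqueness of the decomposition of $\phi$ shows that the sum in Theorem 1.2 is direct. ∎

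## Appendix A. A symmetrizer lemma

**Lemma A.1.** *Let $C$ be a non-hyperelliptic curve of genus $g\geq3$, and let $D\neq0$ be an effective divisor with $h^0(K_C(-D))\le g-3$. Let $U=\langle\rho_1,\rho_2\rangle\subset V_D$ be a base-point-free pencil.*

1. *If $\nu\in V_D$ and $\nu V\subset UV$, then $\nu\in U$.*
2. *If $\phi:V\to V_D$ satisfies (7.2), then $\phi(\eta)=f\eta+\lambda_1(\eta)\rho_1+\lambda_2(\eta)\rho_2$ for some $f\in H^0(\mathcal O_C(D))$ and $\lambda_i\in V^*$.*

*Proof.* For a line bundle $E$ and a linear map $c:\bigwedge^kV\to H^0(E)$, define
$$\Delta c(\eta_0,\dots,\eta_k)=\sum_i(-1)^i\eta_i\,c(\eta_0,\dots,\hat\eta_i,\dots,\eta_k)\in H^0(K_C\otimes E).$$
Then $\Delta^2=0$. Choose general points $q_1,\dots,q_g\in C$ and a basis $e_i$ of $V$ such that $e_i(q_j)=0$ exactly when $i\ne j$. The first two steps are cases of Green's vanishing and $K_{p,1}$ theorems [Gr]. We prove them directly.

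*Step 1. If $\Delta c=0$ and $h^0(E)\le g-k$, then $c=0$.* Let $I$ be a set of $k$ indices and let $j\notin I$. Evaluating $\Delta c(e_j,e_I)=0$ at $q_j$ shows that $c(e_I)$ vanishes at $q_j$. So $c(e_I)$ vanishes at $g-k$ general points, and it is zero.

*Step 2. If $c:\bigwedge^2V\to V$ and $\Delta c=0$, then $c=\Delta\lambda$ for some $\lambda\in V^*$.* The same evaluation gives $c(e_i,e_j)=\lambda_{ij}e_i-\lambda_{ji}e_j$ for some scalars $\lambda_{ij}$. For distinct $i,j,k$,
$$0=\Delta c(e_i,e_j,e_k)=(\lambda_{jk}-\lambda_{ik})e_ie_j+(\lambda_{ij}-\lambda_{kj})e_ie_k+(\lambda_{ki}-\lambda_{ji})e_je_k .$$
By the general position theorem [ACGH, Chapter III, §1], $e_i$ has $2g-2$ distinct zeros, any $g-1$ of which are independent in the canonical embedding. So $e_je_k$ does not vanish at a zero of $e_i$ other than the $q_l$. Evaluating at such a zero gives $\lambda_{ki}=\lambda_{ji}$. Call this common value $\lambda(e_i)$. Then $c=\Delta\lambda$.

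*Step 3.* Let $c=\nu$ with $k=0$, or $c=\phi$ with $k=1$. By hypothesis and (7.1), we have $\Delta c=c_1\rho_1+c_2\rho_2$ for unique maps $c_i:\bigwedge^{k+1}V\to V$. Then $(\Delta c_1)\rho_1+(\Delta c_2)\rho_2=0$. Since $U$ has no base points,
$$(\Delta c_1,\Delta c_2)=(r\rho_2,-r\rho_1)\qquad\text{for some }r:\textstyle\bigwedge^{k+2}V\to H^0(K_C(-D)).$$
Applying $\Delta$ gives $\Delta r=0$. By Step 1, $r=0$. Thus $\Delta c_1=\Delta c_2=0$.

If $k=0$, this says that $c_i(\eta)/\eta$ is independent of $\eta$. It is regular because $V$ is base-point-free, so it is a constant $\lambda_i$. Hence $\nu=\lambda_1\rho_1+\lambda_2\rho_2$.

If $k=1$, Step 2 gives $c_i=\Delta\lambda_i$. So $\tilde\phi=\phi-\lambda_1\rho_1-\lambda_2\rho_2$ satisfies $\Delta\tilde\phi=0$. Hence $f=\tilde\phi(\eta)/\eta$ is independent of $\eta$. It lies in $H^0(\mathcal O_C(D))$ because $V$ is base-point-free. ∎
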